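\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmsplit}{Theorem \ref{thm:split}}
\newtheorem*{thmcut}{Theorem \ref{thm:cut}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\ealg}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dual}{\mathrm{D}}
\newcommand{\oC}{\overline{C}}
\newcommand{\Der}{\operatorname{D^b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\gen}[1]{\langle#1\rangle}
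\newcommand{\ra}{\rightarrow}

\begin{document}

\title{A short passage from iterated tilted algebras to cluster-tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Barot, Fern\'andez, Platzeck, Pratti and Trepode which
relates iterated tilted algebras, cluster-tilted algebras and relation
extensions is derived from one observation on chain maps. As an
application, their description of the Dynkin case by admissible cuts is
also given a short proof.
\end{abstract}

\maketitle

\section{Introduction and Results}

The cluster category $\Cc$ of a hereditary algebra $H$ was introduced in
\cite{BMRRT} as a model for the cluster algebras of Fomin and Zelevinsky
\cite{FZ1}. The endomorphism algebras of its cluster-tilting objects are
the \emph{cluster-tilted algebras} of \cite{BMR2}. Assem, Br\"ustle and
Schiffler \cite{ABS} identified them with the \emph{relation extensions}
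$\ealg(B)=B\ltimes\Ext^2_B(\dual B,B)$ of tilted algebras $B$. Barot,
Fern\'andez, Platzeck, Pratti and Trepode then determined how much of
this survives when $B$ is only iterated tilted. Their main theorem
\cite[Thm.~1.1]{BFPPT} is the following.

\begin{thm}\label{thm:split}
Let $H$ be hereditary, let $T$ be a tilting complex in $\Der(H)$, and
suppose that $B=\End_{\Der(H)}(T)$ satisfies $\gldim B\leq 2$. Then
$C=\End_{\Cc}(T)$ is cluster-tilted, and the identity of $B$ is a
composition of algebra homomorphisms
$$
B\ra C\xrightarrow{\pi}\ealg(B)\ra B
$$
with $\pi$ surjective and $\Ker\pi\subseteq\rad^2C$. The algebras $C$ and
$\ealg(B)$ are split extensions of $B$ with the same quiver.
\end{thm}

Thus every iterated tilted algebra of global dimension at most two has a
cluster-tilted split extension.

The proof in \cite{BFPPT} moves $T$ step by step to a tilting module, by
a procedure called rolling. It treats Dynkin and non-Dynkin quivers
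separately and follows the relation extension through each step. The
shortest route we know in the literature goes instead through two more
general results. The first says that $T$ is cluster-tilting. Amiot
\cite[Thm.~4.10]{A} proved it with Calabi--Yau dg algebras, and Iyama
\cite[Thm.~1.22]{I} proved its counterpart in the derived category; see
\cite[Thm.~1.2]{HI} for a recent extension to silting objects. The second
is Amiot's identification of $C$ with the tensor algebra of
$\Ext^2_B(\dual B,B)$, which uses derived tensor powers of a complex of
bimodules \cite[\S4]{A}. The sequence of homomorphisms is deduced from it
in \cite[Lemma~2.1]{BT}.

We replace both results by Lemma \ref{lem:key}, which rests on the
following observation: a chain map from a complex in degrees $\geq0$ to a
complex in degrees $\leq0$ factors through the degree zero term of its
source. The lemma and Serre duality show at once that $T$ is rigid in
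$\Cc$, that $C$ has no negative degrees, and that $C$ is generated in
degrees $0$ and $1$. Every assertion of the theorem is read off from these
three facts. No dg algebra, derived tensor product or approximation is
used, and maximality of $T$ needs no argument beyond counting simple
modules.

The vanishing statement in the lemma, and its combination with Serre
duality, are due to Amiot \cite[\S4]{A} and Iyama \cite{I}. Truncating a
complex of projectives is a standard device of silting theory, see
\cite{AI}. Our contribution is to notice that the same look at a chain
map also gives a factorization, and that nothing more is needed. The
whole proof is in Section \ref{sec:main}.

We then apply the grading of $C$ to the other structural result of
\cite{BFPPT}, which is Theorem 1.3 there.

\begin{thm}\label{thm:cut}
Let $Q$ be a Dynkin quiver and $B$ a basic algebra with $\gldim B\leq2$.
Then $B$ is iterated tilted of type $Q$ precisely when
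$B\simeq C/\gen{\Delta}$ for some cluster-tilted algebra $C$ of type $Q$
and some admissible cut $\Delta$ of its quiver.
\end{thm}

The original proof relies on the explicit relations of $C$, simple
connectedness, quasi-Cartan companions and a criterion of Assem and
Skowro\'nski on quadratic forms; it was extended in \cite{BT}. We exhibit
the tilting complex directly. The idea of regrading $C$ by changing the
lifts of the summands of $T$ comes from Amiot and Oppermann
\cite{AO1,AO2}, who combine it with a recognition theorem for derived
categories and graded mutation. Here an induction on two triangles takes
the place of these tools. Such triangles have been used before to resolve
the simple modules over the degree zero part, for instance in \cite{Ki}.
Section \ref{sec:cut}, which contains this proof, is not needed for
Theorem \ref{thm:split}.

\section{Basic definitions and notation}

\subsection{Algebras and split extensions}
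Algebras are finite-dimensional over an algebraically closed field $k$,
and $\dual=\Hom_k(-,k)$. We use finitely generated right modules; the
duality $\dual$ shows that left modules give the same bimodule
$\Ext^2_B(\dual B,B)$. An algebra $C$ is a \emph{split extension} of $B$
if there is a surjection $C\ra B$ with nilpotent kernel which has a
section by an algebra homomorphism. For a $B$-$B$-bimodule $M$, the
\emph{trivial extension} $B\ltimes M$ is $B\oplus M$ with $M^2=0$.

\subsection{The derived category and the cluster category}
Let $H$ be hereditary with $n$ simple modules. We put $\Dd=\Der(H)$ and
write $(X,Y)$ for $\Hom_{\Dd}(X,Y)$. The category $\Dd$ has the Serre
functor $\nu=\tau[1]$, that is, $\dual(X,Y)\simeq(Y,\nu X)$ naturally in
$X$ and $Y$, see \cite{Ha}. Let $F=\tau^{-1}[1]$, so that
$\nu=F^{-1}[2]$. For any object $T$, Serre duality reads
\begin{equation}\label{eq:serre}
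\dual(T,F^iT[j])\simeq(T,F^{-1-i}T[2-j]).
\end{equation}

The \emph{cluster category} $\Cc$ has the objects of $\Dd$, and
$\Hom_{\Cc}(X,Y)=\bigoplus_{i\in\ZZ}(X,F^iY)$. It is a triangulated
Krull--Schmidt category with finite-dimensional morphism spaces
\cite{BMRRT,Ke}. Thus $C=\End_{\Cc}(T)$ is a finite-dimensional graded
algebra with $C_i=(T,F^iT)$. We identify $C_i$ with $(F^rT,F^{r+i}T)$ by
means of $F^r$, and then the product of $C$ is composition in $\Dd$.

As in \cite{BFPPT}, the object $T$ is \emph{cluster-tilting} if
$\Hom_{\Cc}(T,T[1])=0$ and $T$ has $n$ non-isomorphic indecomposable
summands in $\Cc$. Then $C$ is called \emph{cluster-tilted}, and it is of
\emph{type} $Q$ if $H=kQ$.

\subsection{Tilting complexes}\label{sec:tilt}
An object $T$ of $\Dd$ is a \emph{tilting complex} if $(T,T[j])=0$ for
$j\neq0$ and $T$ generates $\Dd$. Given the first condition, the second
holds if and only if $T$ has $n$ non-isomorphic indecomposable summands
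\cite{RvB}. The \emph{iterated tilted algebras of type $Q$} are the
endomorphism algebras of the tilting complexes in $\Der(kQ)$, see
\cite{Ha,Ric}.

Let $T$ be a tilting complex and $B=(T,T)$. By \cite{Ric} there is a
triangle equivalence $\Dd\simeq\Der(B)$ taking $T$ to $B$. We treat it as
an identification, so that $\mathrm{H}^j(X)=(T,X[j])$. Comparing
Grothendieck groups shows that $B$ has $n$ simple modules. By Serre
duality $\nu T$ is the module $\dual B$, and by naturality $\nu(b)$ is
left multiplication by $b\in B$. Hence, as in \cite{ABS},
\begin{equation}\label{eq:ext}
F^{-1}T\simeq\dual B[-2]
\qquad\text{and}\qquad
C_1=(F^{-1}T,T)\simeq\Ext^2_B(\dual B,B),
\end{equation}
the latter as $B$-$B$-bimodules.

\section{Tilting complexes of global dimension two}\label{sec:main}

In this section $T$ is a tilting complex whose endomorphism algebra $B$
satisfies $\gldim B\leq2$.

\subsection{An observation on chain maps}

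\begin{lem}\label{lem:key}
Suppose that $X\in\Dd$ satisfies $(T,X[j])=0$ for all $j>0$. Then
\begin{itemize}
\item[(a)] $(T,FX[j])=0$ for all $j>0$;
\item[(b)] every morphism $F^{-1}T\ra X$ factors through an object of
$\add T$.
\end{itemize}
\end{lem}

\begin{proof}
We work in $\Der(B)$. Since $\gldim B\leq2$, we may replace
$F^{-1}T\simeq\dual B[-2]$ by a complex of projective modules
$P^0\ra P^1\ra P^2$ in degrees $0,1,2$. Since $X$ has no cohomology in
positive degrees, we may assume that it has no terms there. Every
morphism $F^{-1}T\ra X[j]$ is then given by a chain map. For $j>0$ the
two complexes have no degree in common, so
$(T,FX[j])\simeq(F^{-1}T,X[j])=0$. For $j=0$ they have only degree $0$ in
common, so the chain map factors through the stalk complex
$P^0\in\add T$.
\end{proof}

\subsection{The split extension}
We can now prove the first theorem of the introduction.

\begin{thmsplit}
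The algebra $C=\End_{\Cc}(T)$ is cluster-tilted, and the identity of $B$
is a composition of algebra homomorphisms
$B\ra C\xrightarrow{\pi}\ealg(B)\ra B$ with $\pi$ surjective and
$\Ker\pi\subseteq\rad^2C$. The algebras $C$ and $\ealg(B)$ are split
extensions of $B$ with the same quiver.
\end{thmsplit}

\begin{proof}
Starting from $X=T$, Lemma \ref{lem:key}(a) gives by induction on $i$
\begin{equation}\label{eq:pos}
(T,F^iT[j])=0\qquad\text{for $i\geq0$ and $j\geq1$.}
\end{equation}
By \eqref{eq:serre} this is the same as
\begin{equation}\label{eq:neg}
(T,F^iT[j])=0\qquad\text{for $i<0$ and $j\leq1$.}
\end{equation}
Taking $j=1$ in both, we get $\Hom_{\Cc}(T,T[1])=0$. Taking $j=0$ in
\eqref{eq:neg}, we get $C_i=0$ for $i<0$. So $C=B\oplus J$, where
$J=\bigoplus_{i\geq1}C_i$ is an ideal, and $J$ is nilpotent because $C$
is finite-dimensional. Thus $C$ is a split extension of $B$ and, like
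$B$, has $n$ simple modules. This means that $T$ has $n$ non-isomorphic
indecomposable summands in $\Cc$. Hence $C$ is cluster-tilted.

For $i\geq1$, Lemma \ref{lem:key}(b) applies to $X=F^iT$ by
\eqref{eq:pos}. It says that each element of $C_{i+1}=(F^{-1}T,F^iT)$ is
a sum of compositions $F^{-1}T\ra T\ra F^iT$, that is, $C_{i+1}=C_iC_1$.
Therefore $J^2=\bigoplus_{i\geq2}C_i$, and by \eqref{eq:ext}
$$
C/J^2=B\ltimes C_1\simeq\ealg(B).
$$
The required homomorphisms are the inclusion and the two projections in
$B\ra C\ra C/J^2\ra C/J=B$. As $J$ is nilpotent,
$\Ker\pi=J^2\subseteq\rad^2C$. So $C$ and $\ealg(B)$ agree modulo the
squares of their radicals and have the same quiver. Finally, $\ealg(B)$
is a split extension of $B$ by construction.
\end{proof}

\begin{remark}
The equality $\Ker\pi=J^2$ is the description of the kernel which is
derived separately in \cite{BFPPT}. The proof also applies when
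$\gldim B\leq m+1$ and $F=\tau^{-1}[m]$ with $m\geq1$. The complex in the
lemma then lies in degrees $0,\ldots,m+1$, and \eqref{eq:neg} holds for
$j\leq m$. This recovers the extension of the theorem to $m$-cluster
categories in \cite[Thm.~2(a),(b)]{FPT}.
\end{remark}

\section{Admissible cuts in the Dynkin case}\label{sec:cut}

\subsection{Cluster-tilted algebras of Dynkin type}
Let $H=kQ$ with $Q$ Dynkin, and let $C=kQ_C/I$ be a presentation of a
basic cluster-tilted algebra of type $Q$. An arrow $x\ra y$ is regarded
as an element of $e_yCe_x$. A cycle of the underlying graph of $Q_C$ is
\emph{chordless} if it is a full subgraph. We use two known facts.
\begin{itemize}
\item[(i)] We have $\dim e_yCe_x\leq1$ for all vertices $x,y$
\cite[Lemma~1.8]{BMR}.
\item[(ii)] The underlying graph of $Q_C$ has no loops or multiple edges,
and all its chordless cycles are oriented in $Q_C$ (see \cite{BMR3} and
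\cite[Thm.~1.8, Lemma~7.5]{FZ2}).
\end{itemize}

\begin{defn}[Admissible cut]
An \emph{admissible cut} of $Q_C$ is a set of arrows, each lying on a
chordless cycle, which meets every chordless cycle in exactly one arrow.
\end{defn}

The requirement that each arrow of the cut lie on a chordless cycle is
implicit in \cite{BFPPT}. Without it, the arrow of $\mathbb{A}_2$ would
form a cut with quotient $k\times k$, and the theorem would fail.

\subsection{Degrees of chordless cycles}
Write $C=\End_{\Cc}(T)$, where $T=\bigoplus_aT_a$ and the indecomposable
object $T_a\in\Dd$ corresponds to $e_a$. This makes $C$ a graded algebra.
By (i), every arrow $\alpha$ is homogeneous, say of degree $d(\alpha)$.
Replacing each $T_a$ by $F^{m_a}T_a$ does not change $C$, but adds
$m_x-m_y$ to the degree of an arrow $x\ra y$.

By \cite[\S\S2,3]{BMRRT}, the category $\Uu=\add\{F^iT\mid i\in\ZZ\}$ is
a cluster-tilting subcategory of $\Dd$. By \cite[Thm.~3.10]{IY} it has
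Auslander--Reiten $4$-angles. This means that for each vertex $a$ there
are triangles
\begin{equation}\label{eq:tri}
F^{-1}T_a\xrightarrow{f}V_a\ra X_a\ra F^{-1}T_a[1],
\qquad
X_a\ra U_a\xrightarrow{g}T_a\ra X_a[1]
\end{equation}
in which $f$ is minimal left almost split in $\Uu$ and $g$ is minimal
right almost split in $\Uu$. We may therefore take
$$
V_a=\bigoplus_{\beta\colon a\ra y}F^{d(\beta)-1}T_y,
\qquad
U_a=\bigoplus_{\alpha\colon x\ra a}F^{-d(\alpha)}T_x,
$$
with the arrows as the components of $f$ and $g$. Let $h$ be the
composition $V_a\ra X_a\ra U_a$. Its component
$h_{\alpha\beta}\in e_xCe_y$ has degree $1-d(\alpha)-d(\beta)$, and
$hf=0$. Since $(\Uu,\Uu[1])=0$, the sequence
\begin{equation}\label{eq:pres}
(Y,V_a)\xrightarrow{(Y,h)}(Y,U_a)\xrightarrow{(Y,g)}\rad(Y,T_a)\ra0
\end{equation}
is exact for every $Y\in\Uu$.

\begin{lem}\label{lem:cycle}
Let $c$ be a chordless cycle of $Q_C$ and $\oC=C/CeC$, where $e$ is the
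sum of the idempotents at the vertices outside $c$. If
$x\xrightarrow{\alpha}a\xrightarrow{\beta}y$ are consecutive arrows of
$c$, then $h_{\alpha\beta}$ is non-zero in $\oC$. Moreover, the total
degree $d(c)$ of $c$ is $1$.
\end{lem}

\begin{proof}
Let $q$ be the class of $h_{\alpha\beta}$ in $\oC$. Sum \eqref{eq:pres}
over $Y=F^iT$, $i\in\ZZ$, and apply $-\otimes_C\oC$. Since $c$ is
chordless and $e_aCe=e_a(\rad C)e$, we get an exact sequence
$$
e_y\oC\xrightarrow{q}e_x\oC\xrightarrow{\alpha}e_a\rad\oC\ra0.
$$
From $hf=0$ we get $q\beta=0$. As $\beta$ is the only arrow of $c$ ending
in $y$, it follows that $q\oC=kq$. Hence
$$
\dim e_x\oC=\dim e_a\oC-1+\dim kq.
$$
Adding these equalities over all vertices $a$ of $c$ shows that $q\neq0$
for each $a$.

In particular, some path from $y$ to $x$ along $c$ has degree
$1-d(\alpha)-d(\beta)$. Together with $\alpha$ and $\beta$ it forms a
closed path of degree $1$, which runs $r\geq1$ times around $c$. Thus
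$r\,d(c)=1$, and so $d(c)=1$.
\end{proof}

\subsection{The characterization by admissible cuts}
We now prove the second theorem of the introduction.

\begin{thmcut}
A basic algebra $B$ with $\gldim B\leq2$ is iterated tilted of Dynkin
type $Q$ precisely when $B\simeq C/\gen{\Delta}$ for some cluster-tilted
algebra $C$ of type $Q$ and some admissible cut $\Delta$ of its quiver.
\end{thmcut}

\begin{proof}
Suppose first that $B=(T,T)$ for a tilting complex $T$. By Section
\ref{sec:main}, the algebra $C=\End_{\Cc}(T)$ is cluster-tilted and its
arrows have degree $0$ or $1$. So $B=C/\gen{\Delta}$, where $\Delta$ is
the set of arrows of degree $1$. By Lemma \ref{lem:cycle}, every
chordless cycle contains exactly one of them. Let $\beta\colon a\ra y$
belong to $\Delta$, so that $T_y$ is a summand of $V_a$. Since
$(T,F^{-1}T_a)=0=(T,T_a[-1])$, the triangles \eqref{eq:tri} show that
$(T,h)$ is injective. Hence $h_{\alpha\beta}\neq0$ for some
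$\alpha\colon x\ra a$. So there is a path from $y$ to $x$, and $\beta$
lies on a cycle. A shortest cycle through $\beta$ is chordless. Thus
$\Delta$ is an admissible cut.

Conversely, let $B=C/\gen{\Delta}$ with $C=\End_{\Cc}(T)$ and $\Delta$ an
admissible cut. We proceed in steps.

(1)\quad\emph{We may assume that the arrows in $\Delta$ have degree $1$
and the others have degree $0$.}

Let $\chi$ be the characteristic function of $\Delta$. By Lemma
\ref{lem:cycle}, the sum of $\chi-d$ along each chordless cycle is zero.
Splitting along chords, we see that its signed sum along any cycle is
zero. So there are integers $m_a$ with $\chi(\alpha)-d(\alpha)=m_x-m_y$
for every arrow $\alpha\colon x\ra y$, and we replace $T_a$ by
$F^{m_a}T_a$.

From now on $C_i=0$ for $i<0$ and $B=C_0=(T,T)$. Moreover, $U_a$ and $V_a$
lie in $\Nn=\add\{F^iT\mid i\leq0\}$.

(2)\quad\emph{The map $(T,h)$ is injective for each vertex $a$.}

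For $Y=T$, the sequence \eqref{eq:pres} is a projective presentation of
$\rad(e_aB)$, and $(T,V_a)$ is the direct sum of the modules $e_yB$ over
the arrows $\beta\colon a\ra y$ in $\Delta$. Since $\gldim B\leq2$, the
image of $(T,h)$ is projective, so its kernel is a direct summand of
$(T,V_a)$. If the kernel is non-zero, it is not contained in the radical.
It then contains an element $(v_{\beta'})_{\beta'}$ with $v_\beta=e_y$
for some $\beta\colon a\ra y$ in $\Delta$. Choose a chordless cycle
through $\beta$, and let $\alpha$ be the arrow preceding $\beta$ on it.
In the corresponding algebra $\oC$, the equality
$\sum_{\beta'}h_{\alpha\beta'}v_{\beta'}=0$ becomes $h_{\alpha\beta}=0$.
This contradicts Lemma \ref{lem:cycle}.

(3)\quad\emph{We have $(T,F^iT[j])=0$ for $i\leq0$ and $j<0$.}

We use descending induction on $j$. Fix $i\leq0$ and a vertex $a$, and
put $Y=F^{-i}T[-j-1]$. The space
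$$
(Y,F^{-1}T_a[1])\simeq(T,F^{i-1}T_a[j+2])
$$
vanishes. For $j=-1$ this holds because $T$ is cluster-tilting, for
$j=-2$ because $C_{i-1}=0$, and for $j<-2$ by induction. Thus
$(Y,V_a)\ra(Y,X_a)$ is surjective. Next, $(Y,h)$ is injective. This is
(2) if $i=0$ and $j=-1$; otherwise $(Y,V_a)\simeq(T,F^iV_a[j+1])$ is zero,
either because $C$ has no negative degrees or by induction. It follows
that $(Y,X_a)\ra(Y,U_a)$ is injective.

By the second triangle in \eqref{eq:tri}, every morphism
$T\ra F^iT_a[j]$ therefore factors through $F^i(g)[j]$, which is a
radical morphism of $\Nn[j]$. This holds for all $a$ and all $i\leq0$, so
we can repeat it. Our morphism thus factors through arbitrarily long
compositions of radical morphisms of $\Nn[j]$. It is zero because
$\rad C$ is nilpotent.

(4)\quad\emph{The object $T$ is a tilting complex.}

We have $(T,T[j])=0$ for $j<0$ by (3), and for $j=1$ because $T$ is
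cluster-tilting. For $j\geq2$, the space $(T,T[j])$ is dual to
$(T,F^{-1}T[2-j])$ by \eqref{eq:serre}, and this vanishes by $C_{-1}=0$
and (3). As $T$ has $n$ non-isomorphic indecomposable summands, it is a
tilting complex in $\Der(kQ)$ by Section \ref{sec:tilt}. Hence $B=(T,T)$
is iterated tilted of type $Q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AI} T.~Aihara, O.~Iyama: {\sl Silting mutation in triangulated
categories}. J. London Math. Soc. 85 (2012), 633--668.

\bibitem{A} C.~Amiot: {\sl Cluster categories for algebras of global
dimension 2 and quivers with potential}. Ann. Inst. Fourier 59 (2009),
2525--2590.

\bibitem{AO1} C.~Amiot, S.~Oppermann: {\sl Cluster equivalence and graded
derived equivalence}. {\tt arXiv:1003.4916}.

\bibitem{AO2} C.~Amiot, S.~Oppermann: {\sl Algebras of acyclic cluster
type: tree type and type $\widetilde A$}. {\tt arXiv:1009.4065}.

\bibitem{ABS} I.~Assem, Th.~Br\"ustle, R.~Schiffler: {\sl Cluster-tilted
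algebras as trivial extensions}. Bull. London Math. Soc. 40 (2008),
151--162.

\bibitem{BFPPT} M.~Barot, E.~Fern\'andez, M.~I.~Platzeck, N.~I.~Pratti,
S.~Trepode: {\sl From iterated tilted algebras to cluster-tilted
algebras}. {\tt arXiv:0811.1328}.

\bibitem{BT} M.~Barot, S.~Trepode: {\sl Cluster tilted algebras with a
cyclically oriented quiver}. {\tt arXiv:1002.4842}.

\bibitem{BMRRT} A.~Buan, R.~Marsh, M.~Reineke, I.~Reiten, G.~Todorov:
{\sl Tilting theory and cluster combinatorics}. Adv. Math. 204 (2006),
572--618.

\bibitem{BMR} A.~Buan, R.~Marsh, I.~Reiten: {\sl Cluster-tilted algebras
of finite representation type}. J. Algebra 306 (2006), 412--431.

\bibitem{BMR2} A.~Buan, R.~Marsh, I.~Reiten: {\sl Cluster-tilted
algebras}. Trans. Amer. Math. Soc. 359 (2007), 323--332.

\bibitem{BMR3} A.~Buan, R.~Marsh, I.~Reiten: {\sl Cluster mutation via
quiver representations}. Comment. Math. Helv. 83 (2008), 143--177.

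\bibitem{FPT} E.~Fern\'andez, I.~Pratti, S.~Trepode: {\sl On $m$-cluster
tilted algebras and trivial extensions}. {\tt arXiv:1208.4004}.

\bibitem{FZ1} S.~Fomin, A.~Zelevinsky: {\sl Cluster algebras I:
Foundations}. J. Amer. Math. Soc. 15 (2002), 497--529.

\bibitem{FZ2} S.~Fomin, A.~Zelevinsky: {\sl Cluster algebras II: Finite
type classification}. Invent. Math. 154 (2003), 63--121.

\bibitem{HI} N.~Hanihara, O.~Iyama: {\sl Silting correspondences and
Calabi-Yau dg algebras}. {\tt arXiv:2508.12836}.

\bibitem{Ha} D.~Happel: {\sl Triangulated categories in the
representation theory of finite-dimensional algebras}. London Math. Soc.
Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem{I} O.~Iyama: {\sl Cluster tilting for higher Auslander
algebras}. Adv. Math. 226 (2011), 1--61. Numbering as cited in
\cite{BFPPT}.

\bibitem{IY} O.~Iyama, Y.~Yoshino: {\sl Mutation in triangulated
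categories and rigid Cohen-Macaulay modules}. Invent. Math. 172 (2008),
117--168.

\bibitem{Ke} B.~Keller: {\sl On triangulated orbit categories}. Doc.
Math. 10 (2005), 551--581.

\bibitem{Ki} Y.~Kimura: {\sl Tilting and cluster tilting for
preprojective algebras and Coxeter groups}. {\tt arXiv:1607.00637}.

\bibitem{RvB} I.~Reiten, M.~Van den Bergh: {\sl Grothendieck groups and
tilting objects}. Algebr. Represent. Theory 4 (2001), 1--23.

\bibitem{Ric} J.~Rickard: {\sl Morita theory for derived categories}.
J. London Math. Soc. 39 (1989), 436--456.

\end{thebibliography}
\end{document}
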